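\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{A short proof of the valency bound for $1$-homogeneous distance-regular graphs with $a_1>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Gamma$ be a $1$-homogeneous distance-regular graph with diameter $D\geqslant 5$, intersection numbers $a_1>0$ and $c_2\geqslant 2$, and second largest eigenvalue $\theta_1$.
Put $b=b_1/(\theta_1+1)$.
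Koolen, Abdullah, Gebremichel and Lee proved that $b\geqslant 1$, and that the valency of $\Gamma$ is bounded by an explicit polynomial in $b$ unless $\Gamma$ is a regular near $2D$-gon, a Johnson graph, a halved cube, a folded Johnson graph, or a folded halved cube.
We give a short proof of their theorem.
It compares an upper bound with a divisibility condition for one triple intersection number, and it needs no classification of strongly regular graphs.
It also lowers the bound on the valency to $b^2(b+1)^6(b+2)^2$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper gives a new proof of the main theorem of \cite{KAGL} on $1$-homogeneous distance-regular graphs.
We first fix the terminology needed to state that theorem; our general reference is \cite{BCN}.

\smallskip
All graphs are finite and simple.
Let $\Gamma$ be a connected graph with distance function $d$ and diameter $D$.
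Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$.
The \emph{local graph} $\Delta(x)$ is the subgraph induced on $\Gamma(x)$.
The graph $\Gamma$ is \emph{distance-regular} if, for $y\in\Gamma_i(x)$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $y$ in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$ depend only on $i$.
Such a graph is a \emph{regular near $2D$-gon} if its local graphs are disjoint unions of cliques and $a_i=c_ia_1$ for $1\leqslant i\leqslant D$.

\begin{notation}
For a distance-regular graph $\Gamma$ with diameter $D\geqslant 2$, we write $k=b_0$ for the valency and $\theta_1$ for the second largest eigenvalue, and we put $b=b_1/(\theta_1+1)$.
\end{notation}

Following Nomura \cite{Nomura}, we call $\Gamma$ \emph{$1$-homogeneous} if, for each edge $yz$ and each vertex $x$, the number of neighbors of $x$ in $\Gamma_i(y)\cap\Gamma_j(z)$ depends only on $i$, $j$, $d(x,y)$ and $d(x,z)$.
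Regular near $2D$-gons and tight distance-regular graphs \cite{JKT} have this property.
Juri\v{s}i\'c and Koolen \cite{JK2000} characterized it, for $a_1>0$, by equitable partitions of the local graphs.
In \cite{JK2003} they treated the case in which the common neighbors of two vertices at distance two induce a Cocktail Party graph.
Koolen, Abdullah, Gebremichel and Lee then obtained the following general result.

\begin{theorem}[{\cite[Theorem 1.2]{KAGL}}]\label{thm:main}
Suppose that the distance-regular graph $\Gamma$ is $1$-homogeneous, with $D\geqslant 5$ and $a_1>0$.
If $c_2\neq 1$, then $b\geqslant 1$ and $\Gamma$ is one of the following:
\begin{enumerate}[\normalfont(i)]
  \item a regular near $2D$-gon;
  \item the Johnson graph $J(2D,D)$;
  \item the halved $\ell$-cube, where $\ell\in\{2D,2D+1\}$;
  \item the folded Johnson graph $\bar J(4D,2D)$;
  \item the folded halved $4D$-cube;
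  \item a graph with $k\leqslant F(b)$, where
  \[
  F(b)=16b^{10}+80b^9+192b^8+256b^7+192b^6+72b^5+20b^4+24b^3+8b^2+1.
  \]
\end{enumerate}
\end{theorem}

The main case is that of connected local graphs.
There the proof in \cite{KAGL} starts from the Sims--Neumaier classification of strongly regular graphs with fixed smallest eigenvalue \cite{Neumaier}.
Conference graphs are excluded as local graphs by a classification due to Koolen and Park \cite{KP}.
For Latin square graphs and for Steiner graphs, $c_2$ is computed separately from a bound on induced subgraphs $K_{2,t}$ \cite{TKCP}.
These two cases are then reduced to \cite{JK2003} by the nonexistence theorem of \cite{KLLLLT}, which in turn rests on \cite{JMT}.

\smallskip
We make the reduction to \cite{JK2003} directly, without these four results.
In doing so we prove a sharper statement, in which the bound depends only on the local graphs.

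\begin{theorem}\label{thm:local}
Suppose that the distance-regular graph $\Gamma$ is $1$-homogeneous, with $D\geqslant 5$ and $a_1>0$, and that its local graphs are connected, with smallest eigenvalue $-m$.
Then $m$ is an integer with $2\leqslant m\leqslant b+1$.
Moreover, either $\Gamma$ is one of the graphs {\rm(ii)--(v)} of Theorem~\ref{thm:main}, or
\[
  k<m^6(m^2-1)^2 .
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}, along the following lines.
The local graphs are strongly regular, say with parameters $(k,a_1,\lambda,\mu)$ and second largest eigenvalue $r$.
Let $\alpha$ be the number of common neighbors of three vertices at mutual distances $1,2,2$.
Counting along a geodesic of length five gives $r>\mu$ and $\alpha<2(1+\mu/m)$.
If $r<m(m-1)\mu$, a rank estimate bounds $k$.
Otherwise the local graphs are covered by Delsarte cliques, and these make $\alpha$ a multiple of $1+\mu/m$.
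Hence $\alpha=1+\mu/m$, which forces $m=2$ and $c_2=\mu+2$.

\begin{remark}
(i) Apart from basic facts on strongly regular and distance-regular graphs, we quote three results without proof.
Two are textbook inequalities, namely the Delsarte clique bound and Higman's inequality.
The third is the theorem of \cite{JK2003}.
As in \cite{KAGL}, it serves only to name the graph once $c_2=\mu+2$ is known.

(ii) Several steps that we prove here are known, and we credit them where they occur.
In particular, the identity \eqref{eq:key} comes from \cite{JK2000}, and the count of neighbors in a clique that opens the proof of Proposition~\ref{prop:large} appears in \cite[Section~2]{KLLLLT}.
Our contribution is to combine them through the inequality $\alpha<2(1+\mu/m)$, and to deduce $m=2$ from three cliques through a vertex.
\end{remark}

The remaining sections are arranged in the following way.
Section~\ref{sec:SRG} contains two lemmas on strongly regular graphs, one for large $r$ and one for small $r$.
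In Section~\ref{sec:triple} we settle the case of disconnected local graphs and bound $\alpha$.
In Section~\ref{sec:large} we show that $c_2=\mu+2$ when $r$ is large.
Section~\ref{sec:main} completes the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strongly regular graphs and their Delsarte cliques}\label{sec:SRG}

In this section, $\Delta$ is a connected non-complete strongly regular graph with parameters $(k,a,\lambda,\mu)$.
Thus $\Delta$ has $k$ vertices and valency $a$, two adjacent vertices have $\lambda$ common neighbors, and two distinct nonadjacent vertices have $\mu\geqslant 1$ common neighbors.
Let $M$ be the adjacency matrix of $\Delta$, and let $a>r>-m$ be its eigenvalues.
With $J$ the all-ones matrix, we have
\begin{gather}
  (M-rI)(M+mI)=\mu J, \label{eq:matrix}\\
  a=\mu+rm,\qquad \lambda=\mu+r-m,\qquad k\mu=(a-r)(a+m). \label{eq:srg}
\end{gather}
The numbers $r$ and $m$ are integers unless $\Delta$ is a conference graph, in which case $\mu=r(r+1)$; see \cite[Section 1.3]{BCN}.
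Also $m>1$, because $\Delta$ contains an induced path on three vertices.

\begin{lemma}[Delsarte bound, cf.~{\cite[Proposition 1.3.2]{BCN}}]\label{lem:delsarte}
A clique of $\Delta$ has at most $1+a/m$ vertices.
If it has exactly $1+a/m$ vertices, then each vertex outside it has exactly $\mu/m$ neighbors in it.
\end{lemma}

For brevity, we call a clique with $1+a/m$ vertices (a Delsarte clique) a \emph{line} of $\Delta$.

\smallskip
A \emph{generalized quadrangle of order $(s,t)$} is a system of points and lines, with $s+1$ points on each line and $t+1$ lines on each point, in which two points lie on at most one line and a point off a line is collinear with exactly one point of that line.

\begin{lemma}[Higman's inequality, cf.~{\cite[1.2.3]{PT}}]\label{lem:higman}
A generalized quadrangle of order $(s,t)$ with $s,t\geqslant 2$ satisfies $s\leqslant t^2$.
\end{lemma}

When $r$ is large, lines are produced by the classical claw argument of Bose \cite{Bose}; see also Metsch \cite{Metsch}.
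We do not need the best threshold (for which see \cite{Neumaier,KLMP}), so the proof is short.

\begin{lemma}\label{lem:lines}
Assume that $m$ is an integer and $r\geqslant m(m-1)\mu$.
Then each edge of $\Delta$ lies in exactly one line, and each vertex lies in exactly $m$ lines.
\end{lemma}

\begin{proof}
Put $n=\lambda+1$ and $\nu=\mu-1$.
From \eqref{eq:srg}, the assumption on $r$, and $m\geqslant 2$, we get
\begin{align}
  a-(m-1)n&=r-(m-2)\mu+(m-1)^2>0, \label{eq:one}\\
  (m+1)n-a&=r+m\mu-m^2+1>m^2\nu, \label{eq:two}\\
  n&=r+\mu-m+1>(2m-1)\nu. \label{eq:three}
\end{align}
Fix a vertex $w$, and let $\Lambda$ be the subgraph induced on its $a$ neighbors.
For $u\in\Lambda$, let $N(u)$ consist of $u$ and its neighbors in $\Lambda$.
Then $|N(u)|=n$, and $|N(u)\cap N(v)|\leqslant\nu$ if $u,v$ are distinct and nonadjacent.

A coclique of size $m+1$ in $\Lambda$ would give $a\geqslant(m+1)n-\binom{m+1}{2}\nu$, contrary to \eqref{eq:two}.
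By \eqref{eq:one}, fewer than $m$ sets $N(u)$ cannot cover $\Lambda$, so each $u_1\in\Lambda$ lies in a coclique $\{u_1,\dots,u_m\}$.
The set $N(u_1)\setminus(N(u_2)\cup\dots\cup N(u_m))$ contains $u_1$ and has at least $n-(m-1)\nu$ vertices.
It is a clique, since there is no coclique of size $m+1$.
Call a maximal clique of $\Lambda$ \emph{large} if it has at least $n-(m-1)\nu$ vertices.
We have shown that the large cliques cover $\Lambda$.

Let $K,K'$ be distinct large cliques.
Their union contains two nonadjacent vertices, so $|K\cap K'|\leqslant\nu$.
If they shared a vertex $u$, then $n=|N(u)|\geqslant|K\cup K'|\geqslant 2n-(2m-1)\nu$, contrary to \eqref{eq:three}.
Hence the large cliques partition $\Lambda$.
There are at most $m$ of them by \eqref{eq:two}, and each has at most $a/m$ vertices by Lemma~\ref{lem:delsarte}.
So there are exactly $m$, each with $a/m$ vertices.
Any clique of $\Lambda$ of this size is maximal, and therefore large.
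Thus the lines through $w$ are precisely the sets $K\cup\{w\}$ with $K$ large.
\end{proof}

When $r$ is small, we bound $k$.
The rank estimate below is a weak form of the absolute bound, and its use for bounding $\mu$ goes back to Neumaier \cite{Neumaier}.

\begin{lemma}\label{lem:small}
Assume that $r$ and $m$ are integers and $\mu\leqslant r<m(m-1)\mu$.
Then $k<m^6(m^2-1)^2$.
\end{lemma}

\begin{proof}
Since $\mu\leqslant r$, we have $a-r<m(r+1)$ and $a+m<(m+1)(r+1)$.
By \eqref{eq:srg},
\begin{equation}\label{eq:kmu}
  k\mu<m(m+1)(r+1)^2 .
\end{equation}
The matrix $P=M+mI$ has trace $mk$, and its nonzero eigenvalues exceed $r+1$.
So its rank $\rho$ is less than $mk/(r+1)$.
The entrywise square of $P$ is $M+m^2I$, which is nonsingular and is a submatrix of $P\otimes P$.
Hence $k\leqslant\rho^2$, and therefore $(r+1)^2<m^2k$.
Now \eqref{eq:kmu} gives $\mu<m^3(m+1)$.
Inserting $r+1\leqslant m(m-1)\mu$ in \eqref{eq:kmu}, we obtain
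\[
  k<m^3(m+1)(m-1)^2\mu<m^6(m^2-1)^2. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The triple intersection numbers}\label{sec:triple}

In this section, $\Gamma$ is a $1$-homogeneous distance-regular graph with $D\geqslant 5$ and $a:=a_1>0$.
We count the common neighbors of two adjacent vertices according to their distance from a third vertex.
The first two lemmas are due to Juri\v{s}i\'c and Koolen.

\begin{lemma}[{cf.~\cite[Theorem 3.1]{JK2000}}]\label{lem:triple}
For an edge $yz$ and a vertex $x$ of $\Gamma$, the number $|\Gamma_h(x)\cap\Gamma(y)\cap\Gamma(z)|$ depends only on $h$, $d(x,y)$ and $d(x,z)$.
\end{lemma}

\begin{proof}
By $1$-homogeneity, the adjacency matrix of $\Gamma$ maps a vector with entries $f(d(x,y),d(x,z))$ to a vector with entries $g(d(x,y),d(x,z))$, where the function $g$ depends only on $f$.
The same holds for the distance-$h$ matrix, which is a polynomial in the adjacency matrix.
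Apply this to the characteristic vector of $\Gamma(y)\cap\Gamma(z)$.
\end{proof}

Taking $h=1$ and $x\in\Gamma(y)$, we see that all local graphs are strongly regular with the same parameters $(k,a,\lambda,\mu)$.
They are not complete, since $b_1>0$.
So they are connected if $\mu>0$, and they are disjoint unions of at least two $(a+1)$-cliques if $\mu=0$.

\begin{lemma}[{cf.~\cite[Corollary 3.3]{JK2000}}]\label{lem:near}
If $\mu=0$, then $\Gamma$ is a regular near $2D$-gon.
\end{lemma}

\begin{proof}
Each edge lies in a unique maximal clique, which has $a+2$ vertices.
Fix a vertex $x$.
We show by induction that a maximal clique at distance $i$ from $x$ has only one vertex in $\Gamma_i(x)$.
This is clear for $i=0$, so let $1\leqslant i\leqslant D$.
By induction, the maximal clique on an edge from $\Gamma_{i-1}(x)$ to $\Gamma_i(x)$ has $a+1\geqslant 2$ vertices in $\Gamma_i(x)$.
So the ends of some edge inside $\Gamma_i(x)$ have a common neighbor in $\Gamma_{i-1}(x)$.
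By Lemma~\ref{lem:triple} this holds for every edge inside $\Gamma_i(x)$, which completes the induction.

Now let $y\in\Gamma_i(x)$ with $i\geqslant 1$.
Exactly $c_i$ maximal cliques through $y$ meet $\Gamma_{i-1}(x)$.
Each of them contains $a$ neighbors of $y$ in $\Gamma_i(x)$, and the other maximal cliques through $y$ contain none.
Hence $a_i=c_ia$.
\end{proof}

\begin{notation}\label{not:alpha}
Assume $\mu>0$, and let $a>r>-m$ be the eigenvalues of the local graphs.
For vertices $x,y$ at distance two, split $\Gamma(y)$ into the sets $C$, $A$, $B$ of vertices at distance $1$, $2$, $3$ from $x$.
The sets $C$ and $B$ are nonempty and no edge joins them.
As $\Delta(y)$ is connected, $A$ is nonempty too.
Let $\alpha$ be the number of neighbors in $C$ of a vertex of $A$, and let $\delta$ be the number of neighbors in $A$ of a vertex of $B$.
By Lemma~\ref{lem:triple}, these numbers do not depend on any choices.
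They are called $\alpha_2$ and $\delta_2$ in \cite{KAGL}.
\end{notation}

The identity in the next proposition is a form of the relations in \cite[Theorem 2.7]{JK2000}.
The inequalities are where we use the assumption $D\geqslant 5$.

\begin{proposition}\label{prop:alpha}
Assume $\mu>0$. Then
\begin{equation}\label{eq:key}
  \mu c_2=\alpha\delta=\alpha rm-(r-\mu)(\mu+m).
\end{equation}
Moreover, $r$ and $m$ are integers, and
\[
  m\geqslant 2,\qquad r>\mu,\qquad 0<\alpha<2\Bigl(1+\frac{\mu}{m}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $M$ be the adjacency matrix of $\Delta(y)$, and let $\chi_C,\chi_A$ be the characteristic vectors of $C,A$.
The neighbors in $C$ of a vertex $u\in C$ are the $\mu$ common neighbors of $x$ and $y$ in $\Delta(u)$.
The other $a-\mu=rm$ neighbors of $u$ in $\Delta(y)$ lie in $A$.
Thus $(M+mI)\chi_C=(\mu+m)\chi_C+\alpha\chi_A$, and \eqref{eq:matrix} gives
\[
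  (M-rI)\bigl((\mu+m)\chi_C+\alpha\chi_A\bigr)=\mu c_2\mathbf{1}.
\]
Reading this at a vertex of $B$ and at a vertex of $C$, we obtain \eqref{eq:key}.
In particular $\alpha>0$.

Let $x_0,x_1,\dots,x_5$ be a path with $d(x_0,x_5)=5$.
Of the $a$ common neighbors of $x_1$ and $x_2$, exactly $\mu$ are adjacent to $x_0$, exactly $\mu$ are adjacent to $x_3$, and none is adjacent to both.
So $2\mu\leqslant a$.
Of the $a$ common neighbors of $x_2$ and $x_3$, exactly $\delta$ lie in $\Gamma_2(x_0)$, exactly $\delta$ lie in $\Gamma_2(x_5)$, and none lies in both.
So $2\delta\leqslant a$.
Since $a=rm+\mu$, these two inequalities and \eqref{eq:key} give
\begin{equation}\label{eq:ineq}
  2(r-\mu)(\mu+m)=\alpha(2rm-2\delta)\geqslant\alpha(rm-\mu)\geqslant 0.
\end{equation}
Hence $r\geqslant\mu$.
In particular $\mu\neq r(r+1)$, so $r$ and $m$ are integers and $m\geqslant 2$.
Finally, $rm-\mu>m(r-\mu)$, so \eqref{eq:ineq} yields $2(r-\mu)(\mu+m)>\alpha m(r-\mu)$.
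Therefore $r\neq\mu$ and $\alpha m<2(\mu+m)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local graphs with a large second eigenvalue}\label{sec:large}

In this section, we keep the assumptions of Section~\ref{sec:triple} and Notation~\ref{not:alpha}.
We use the lines of the local graphs to determine first $\alpha$ and then $m$.

\begin{proposition}\label{prop:large}
If $\mu>0$ and $r\geqslant m(m-1)\mu$, then $m=2$ and $c_2=\mu+2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:alpha}, $m$ is an integer, so Lemma~\ref{lem:lines} applies to every local graph.
Put $\tau=\mu/m$.
By Lemma~\ref{lem:delsarte}, a vertex off a line has exactly $\tau$ neighbors on it, so $\tau$ is a positive integer.
A line has $1+a/m=r+\tau+1$ vertices.

\smallskip
We first show that $\alpha=\tau+1$.
Let $yz$ be an edge and let $d(x,y)=d(x,z)=2$, so that $x,y,z$ have $\alpha$ common neighbors.
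Adding $y$ to the lines of $\Delta(y)$ through $z$, we get cliques $K_1,\dots,K_m$ of $\Gamma$ such that the sets $K_j\setminus\{y,z\}$ partition $\Gamma(y)\cap\Gamma(z)$.
Suppose that $x$ has a neighbor $u\in K_j$.
Then $K_j\setminus\{u\}$ is a line of $\Delta(u)$, and $x$ is a vertex of $\Delta(u)$ off this line.
So $x$ has exactly $\tau+1$ neighbors in $K_j$.
It follows that $\alpha$ is a multiple of $\tau+1$.
But $0<\alpha<2(\tau+1)$ by Proposition~\ref{prop:alpha}, so $\alpha=\tau+1$.
Substituting $\alpha m=\mu+m$ in \eqref{eq:key} gives $c_2=\mu+m$.

\smallskip
It remains to show that $m=2$.
Suppose $m\geqslant 3$, and fix a local graph $\Delta(u)$.
If $\tau=1$, its vertices and lines form a generalized quadrangle of order $(r+1,m-1)$.
Then $r+1\leqslant(m-1)^2$ by Lemma~\ref{lem:higman}, contrary to the assumption on $r$.
So $\tau\geqslant 2$.

Take three lines $L_1,L_2,L_3$ through a vertex $w$ of $\Delta(u)$, and choose $y\in L_1\setminus\{w\}$.
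As $\tau\geqslant 2$, the vertex $y$ has a neighbor $z\in L_2\setminus\{w\}$.
The line $L$ through $y$ and $z$ does not contain $w$, for otherwise $L_1=L=L_2$.
Each of $y,z$ lies off $L_3$ and has $\tau$ neighbors on it, while $|L_3|=r+\tau+1>2\tau$.
So some $x\in L_3$ is adjacent to neither $y$ nor $z$.
Then $x\neq w$, $x\notin L$, and $d(x,y)=d(x,z)=2$.
The $\tau$ neighbors of $x$ on $L$, together with $w$ and $u$, are $\tau+2$ common neighbors of $x,y,z$.
This contradicts $\alpha=\tau+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $1$-homogeneous graphs with diameter at least five}\label{sec:main}

In this section, we deduce Theorems~\ref{thm:local} and~\ref{thm:main}.
We need two more known results.
The first is Terwilliger's eigenvalue bound, which relates $m$ to $b$.

\begin{lemma}[{cf.~\cite[Section 4.4]{BCN}}]\label{lem:b}
Let $\Gamma$ be distance-regular with $D\geqslant 2$.
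Let $S$ be a set of vertices at mutual distance at most two that induces a regular subgraph.
Then every negative eigenvalue of this subgraph is at least $-1-b$.
\end{lemma}

\begin{proof}
Let $u_0=1,u_1,\dots,u_D$ be the standard sequence of $\theta_1$.
Thus the matrix $(u_{d(x,y)})_{x,y}$ is positive semidefinite, $ku_1=\theta_1$, and $1+a_1u_1+b_1u_2=\theta_1u_1$; see \cite[Section 4.1]{BCN}.
These equations give $1-u_1=b(u_1-u_2)$.
Since $0\leqslant\theta_1<k$, we have $b>0$ and $u_1>u_2$.
If $M$ is the adjacency matrix of the subgraph, then the principal submatrix on $S$ is
\[
  u_2J+(u_1-u_2)\bigl(M+(1+b)I\bigr).
\]
An eigenvector of $M$ with negative eigenvalue is annihilated by $J$, and the claim follows.
\end{proof}

The second is the theorem of Juri\v{s}i\'c and Koolen on the Cocktail Party case.

\begin{theorem}[{\cite[Theorem 1.1]{JK2003}}]\label{thm:JK}
Let $\Gamma$ be a $1$-homogeneous graph with diameter at least two whose local graphs have parameters $(k,a_1,\lambda,\mu)$.
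Assume that $c_2=\mu+2\geqslant 3$ and $(\lambda,\mu)\neq(0,2)$.
Then $\Gamma$ is $J(2n,n)$, $\bar J(4n,2n)$, the halved $n$-cube or the folded halved $2n$-cube for some $n$, or it is a Cocktail Party graph, the Schl\"afli graph or the Gosset graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The local graphs are connected, so $\mu>0$.
By Proposition~\ref{prop:alpha}, $r$ and $m$ are integers with $r>\mu$ and $m\geqslant 2$.
Lemma~\ref{lem:b}, applied to a local graph, gives $m\leqslant b+1$.
If $r<m(m-1)\mu$, then $k<m^6(m^2-1)^2$ by Lemma~\ref{lem:small}.

\smallskip
Otherwise $m=2$ and $c_2=\mu+2$ by Proposition~\ref{prop:large}.
Also $\lambda=\mu+r-2>0$, so Theorem~\ref{thm:JK} applies.
The last three graphs listed there have diameter at most three.
The first four have diameters $n$, $n$, $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor$.
Hence $\Gamma$ is one of the graphs (ii)--(v) of Theorem~\ref{thm:main}, or it is the folded halved $(4D+2)$-cube.

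\smallskip
This last graph is not $1$-homogeneous.
Its vertices are the even subsets of a $(4D+2)$-set, taken up to complementation, and sets differing in two elements are adjacent.
Let $x=\varnothing$, so that $\Gamma_D(x)$ consists of the sets of size $2D$ or $2D+2$, and let $y$ be a $2D$-set.
If $z$ is a $2D$-set with $|y\cap z|=2D-1$, then any $(2D-2)$-subset of $y\cap z$ is a common neighbor of $y$ and $z$ in $\Gamma_{D-1}(x)$.
If $z$ is a $(2D+2)$-set containing $y$, then all common neighbors of $y$ and $z$ have size $2D$ or $2D+2$, so none lies in $\Gamma_{D-1}(x)$.
In both cases $yz$ is an edge inside $\Gamma_D(x)$, so the conclusion of Lemma~\ref{lem:triple} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_2\geqslant 2$.
If $\mu=0$, then (i) holds by Lemma~\ref{lem:near}.
In this case two vertices at distance two and two of their common neighbors induce a quadrangle.
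A quadrangle has eigenvalue $-2$, so $b\geqslant 1$ by Lemma~\ref{lem:b}.

\smallskip
If $\mu>0$, then Theorem~\ref{thm:local} gives $b\geqslant m-1\geqslant 1$, and either one of (ii)--(v) holds or
\[
  k<m^6(m^2-1)^2\leqslant b^2(b+1)^6(b+2)^2 .
\]
In the latter case put $p=b^2+2b+2$.
We have $(b+1)^3\leqslant 8b^3$, $(b+1)^2\leqslant p$ and $(b+2)^2\leqslant 2p$, so
\[
  k<16b^5(b+1)p^2<(1+4b^3p)\bigl(1+4b^2(b+1)p\bigr)=F(b),
\]
which is (vi).
\end{proof}

\end{document}
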